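\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Pb}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\TV}{\mathrm{TV}}

\title{Minimax rates of multi-stage procedures for estimating location and size of the maximum of a regression function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the minimax rates for estimating the location $\mu$ and size $M$ of the maximum of an $\alpha$-smooth $d$-variate regression function when $n$ observations are collected in $K$ stages. For all $\alpha\ge2$, $d\ge1$ and $K\ge1$, the rates are $n^{-(\alpha-1)\beta_K}$ and $n^{-\alpha\beta_K}$, where
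\[
\beta_K=\min\Big\{\frac{1+\rho+\dots+\rho^{K-1}}{2\alpha+d},\ \frac1{2\alpha}\Big\},\qquad \rho=\frac{d(\alpha-1)}{2\alpha+d}.
\]
The upper and lower bounds match up to constants that do not depend on $K$, and the errors need only have bounded variance. In particular, two stages attain the fully sequential rates if and only if $\alpha\ge1+\sqrt{1+d/2}$. Below this threshold, the two-stage rates of Belitser, Ghosal and van Zanten are improved by a power of $n$. When $\alpha>2$ is unknown, we show that the best rate for $\mu$ among all sequential procedures is $(\log n/n)^{(\alpha-1)/(2\alpha)}$, and that $\log^*n+O(1)$ stages are necessary and sufficient to attain it.
\end{abstract}

\section{Introduction}\label{sec:intro}

Experiments that search for the best setting of a process are often run in a few batches. In a field trial, for instance, many combinations of fertilizers can be tried side by side, but every new batch costs a growing season. One would like to know how accurately the optimum can be found with a given number of batches.

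Let $f$ be an unknown function on a compact convex set $D\subset\mathbb R^d$, observed according to
\begin{equation}\label{model}
Y_i=f(x_i)+\xi_i,\qquad x_i\in D,\qquad i=1,\dots,n,
\end{equation}
where the errors are centered and have bounded variance. We assume that $f$ is H\"older smooth of order $\alpha\ge2$ and has a nondegenerate maximum $M=f(\mu)$. The parameters of interest are $\mu$ and $M$.

The two extreme designs are well understood. If all points are chosen in advance, the minimax rates for $\mu$ and $M$ are $n^{-(\alpha-1)/(2\alpha+d)}$ and $n^{-\alpha/(2\alpha+d)}$; see \citet{T90} and \citet{AGT24}. If every point may depend on all earlier responses, as in \citet{KW52}, the rate for $\mu$ is $n^{-(\alpha-1)/(2\alpha)}$ \citep{C88,PT90}, and the rate for $M$ is $n^{-1/2}$ \citep{MP07,APT20}. We call the latter two the sequential rates.

\citet{BGZ12} showed that two stages attain the sequential rates if $\alpha>1+\sqrt{1+d/2}$; see also the correction note \citep{BGZ21}. Their second stage fits one polynomial near a preliminary estimator of $\mu$. Below the threshold, their method gives the rate $n^{-(\alpha-1)^2/(2\alpha+d)}$ for $\mu$, up to a slowly varying factor. By iterating it, they reach the sequential rates in finitely many stages for each $\alpha>2$. \citet{YG19} developed a Bayesian two-stage procedure for anisotropic classes. In the other direction, \citet[Theorem 2]{L26} recently proved lower bounds for minimizing a strongly convex function in a given number of rounds. Their bound for several rounds holds even without noise. They conclude that, for $\alpha>2$, the sequential rate requires at least
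\begin{equation}\label{loginov}
\max\Big\{2,\Big\lceil\log_{\alpha-1}\Big(1+\frac{(\alpha-2)d}{2\alpha}\Big)\Big\rceil\Big\}
\end{equation}
rounds. These results leave a gap. For $\alpha=2.1$ and $d=5$, they place the necessary number of stages between $2$ and $10$. To our knowledge, the minimax rate below the threshold was not known even for two stages.

In this paper we find the minimax rates for every number of stages. Put
\begin{equation}\label{beta}
\rho=\frac{d(\alpha-1)}{2\alpha+d},\qquad S_K=\sum_{k=0}^{K-1}\rho^k,\qquad
\beta_K=\min\Big\{\frac{S_K}{2\alpha+d},\frac1{2\alpha}\Big\}.
\end{equation}
We show that the best $K$-stage rates for $\mu$ and $M$ are $n^{-(\alpha-1)\beta_K}$ and $n^{-\alpha\beta_K}$, with no logarithmic factors. In the example above, exactly five stages are needed. The result covers the endpoint $\alpha=2$, where about $\log\log n/\log(1+4/d)$ stages are needed.

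The gain in the upper bound comes from fitting many local polynomials in the region where $\mu$ may lie, rather than a single one. The design becomes gradually sparser away from the current estimate but covers all of $D$. A stage can therefore recover from an unusually large error in the preceding one, and no safety margin is required. The lower bound uses nested perturbations of a quadratic function. Each one is too small to be detected in its own stage, and it moves the maximum to a place that the next stage samples poorly.

The procedure of \citet{BGZ12} needs to know $\alpha$ in order to estimate $\mu$. We show that $\mu$ can also be estimated when $\alpha$ is unknown, at the price of replacing $n$ by $n/\log n$. No sequential procedure avoids this price. No bounded number of stages attains the resulting rate either: the required number is $\log^*n+O(1)$, where $\log^*$ is the iterated logarithm.

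Several of our tools come from other problems. Geometric recursions for the accuracy after $k$ batches, and the resulting $\log\log n$ batches, are familiar in bandit problems \citep{PRCS16}. There, \citet{FHW22} also used perturbations at successive scales for lower bounds. \citet{DFN24} found a similar dependence of the number of steps on smoothness in upper bounds for active threshold estimation. The median of means goes back to \citet{NY83}. Our adaptive procedure combines the comparison of scales of \citet{Le91} with repeated screening, as in \citet{HCN11} and \citet{AAAK17}. The last paper established a $\log^*$ round complexity for finding the most biased coin.

Section~\ref{sec:not} contains the notation and assumptions. The procedure and the minimax rates are presented in Section~\ref{sec:proc}, and unknown smoothness is treated in Section~\ref{sec:adapt}. Section~\ref{sec:proofs} gives the proofs, and the Appendix contains two auxiliary lemmas.

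\section{Notation, preliminaries and assumptions}\label{sec:not}

We write $\|\cdot\|$ for the Euclidean norm and $B(x,r)$ for the closed ball. The set $D$ has nonempty interior and is scaled to have diameter one. Let $\log^*n$ be the number of times the logarithm must be applied to $n$ to obtain a number not exceeding one. Positive constants $c,C$ may change from line to line. They may depend on $D$, on the parameters in (A1)--(A3) below and on the order $p$ of the loss. They do not depend on $n$ or $f$, nor on $K$ unless we say that $K$ is fixed. All statements are for $n\ge n_0$, with $n_0$ depending on the same quantities.

A \emph{$K$-stage procedure} chooses, in each of $K$ stages, a finite list of design points and then observes the responses. The list, including its length, is a measurable function of the earlier stages and of an auxiliary random variable. The total number of observations never exceeds $n$. Fully sequential procedures correspond to $K=n$.

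Let $\ell_\alpha$ be the largest integer strictly less than $\alpha$, and let $P_{f,x}$ be the Taylor polynomial of $f$ of order $\ell_\alpha$ at $x$. For $\alpha\ge2$ and $L,\lambda,\sigma>0$, we make the following assumptions.
\begin{enumerate}
\item[(A1)] The function $f$ is $\ell_\alpha$ times differentiable, and $|f(y)-P_{f,x}(y)|\le L\|y-x\|^\alpha$ for all $x,y\in D$.
\item[(A2)] There is $\mu\in D$ such that $f(x)\le f(\mu)-\lambda\|x-\mu\|^2$ for all $x\in D$.
\item[(A3)] Given the past and the design of a stage, the errors in that stage are independent, with mean zero and variance at most $\sigma^2$.
\end{enumerate}
Let $\F_\alpha$ be the class of functions satisfying (A1) and (A2). A twice continuously differentiable function with a unique interior maximum and a negative definite Hessian there satisfies (A2) for some $\lambda$. Thus our assumptions cover those of \citet{BGZ12}. We do not need $\mu$ to be an interior point, or $f$ to be defined outside $D$.

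With $\beta_k$ as in \eqref{beta} and $\beta_0=0$, define
\[
\delta_k=n^{-\beta_k},\qquad \varepsilon_k=\max\{\delta_{k-1}^{\alpha-1},\,n^{-1/(2\alpha)}\}.
\]
The identity $S_k=1+\rho S_{k-1}$ gives
\begin{equation}\label{rec}
\delta_k^{2\alpha+d}=\varepsilon_k^d/n,\qquad \delta_k\le\varepsilon_k,\qquad k\ge1.
\end{equation}
For $\alpha>2$, let $K^*$ be the smallest $K$ with $S_K\ge1+d/(2\alpha)$, that is, with $\beta_K=1/(2\alpha)$. It is finite, because either $\rho\ge1$ or $1/(1-\rho)>1+d/(2\alpha)$. For $\alpha=2$ we have $\beta_K=(1-\rho^K)/4$, and we put $K^*=\lceil\log\log n/\log(1+4/d)\rceil$. In both cases,
\begin{equation}\label{sat}
n^{-1/(2\alpha)}\le\delta_K\le e^{1/4}n^{-1/(2\alpha)}\qquad\text{for }K\ge K^*.
\end{equation}

Fix an integer $\ell\ge\ell_\alpha$. Fix also a set $G\subset D$ of $\binom{d+\ell}{d}$ points on which interpolation by polynomials of total degree at most $\ell$ is uniquely solvable. For $z\in D$ and $0<h\le1$, put
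\[
G(z,h)=(1-h)z+hG.
\]
By convexity, $G(z,h)\subset D\cap B(z,h)$. Finally, the \emph{$(t,m)$-estimate} of $f(x)$ is the median of $t$ averages, each formed from $m$ fresh observations at $x$.

\section{The multi-stage procedure}\label{sec:proc}

Choose an integer $t$, a constant $a\ge1$ and any point $\hat\mu_0\in D$. Put
\[
\nu=\frac1{d+4},\qquad\omega=(d+1)\nu,\qquad\theta=\omega+\nu<1.
\]
Stage $k=1,\dots,K$ consists of the following steps, carried out with
\begin{equation}\label{tuning}
\tilde\mu=\hat\mu_{k-1},\qquad h=h_k=a(K-k+1)\delta_k,\qquad r=r_k=a(K-k+1)\varepsilon_k.
\end{equation}
All selections are made by fixed measurable rules.
\begin{enumerate}
\item[(1)] Define the local bandwidth
$H(x)=\min\{1,\ h(1+\|x-\tilde\mu\|/r)^{\omega}\}$.
\item[(2)] Choose a maximal set $Z\subset D$ such that $\|z-z'\|>\frac14\min\{H(z),H(z')\}$ for all distinct $z,z'\in Z$.
\item[(3)] For each $z\in Z$, form the $(t,\lceil H(z)^{-2\alpha}\rceil)$-estimate of $f$ at every point of $G(z,H(z))$. Let $\hat P_z$ be the polynomial of degree at most $\ell$ that interpolates these estimates.
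\item[(4)] Put $w_z(x)=(1-4\|x-z\|^2/H(z)^2)_+^2$, $\phi_z=w_z/\sum_{z'}w_{z'}$ and $\hat f=\sum_z\phi_z\hat P_z$. Let $\hat\mu_k$ maximize $\hat f$ over $D$, and put $\hat M_k=\hat f(\hat\mu_k)$.
\end{enumerate}
The output is $(\hat\mu,\hat M)=(\hat\mu_K,\hat M_K)$. If more than $K^*$ stages are available, we run the procedure with $K=K^*$.

\begin{theorem}\label{th:upper}
Let $\alpha\ge2$ and $p\ge1$, and assume \textup{(A3)}. There are $t$ and $a$, not depending on $L$, $\lambda$ or $\sigma$, such that for every $K\ge1$ the procedure uses at most $n$ observations and
\[
\sup_{f\in\F_\alpha}\big(\E_f\|\hat\mu-\mu\|^p\big)^{1/p}\le Cn^{-(\alpha-1)\beta_K},\qquad
\sup_{f\in\F_\alpha}\big(\E_f|\hat M-M|^p\big)^{1/p}\le Cn^{-\alpha\beta_K}.
\]
The same bounds hold with $\F_\alpha$ replaced by $\F_{\alpha'}$, uniformly in $\alpha\le\alpha'\le\ell+1$.
\end{theorem}

The recursion \eqref{rec} explains the rates. Before stage $k$, the location is known to within $\varepsilon_k$. If $n$ observations are spread over a ball of this radius, a cell of width $\delta$ receives about $n(\delta/\varepsilon_k)^d$ of them. The noise in the cell equals the approximation error $\delta^\alpha$ when $\delta=\delta_k$. Then $f$ is known to within $\delta_k^\alpha$, and its gradient to within $\delta_k^{\alpha-1}$. The next theorem shows that no other allocation does better.

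\begin{theorem}\label{th:lower}
Let $\alpha\ge2$, with $L>\lambda$ if $\alpha=2$, and let the errors be independent $N(0,\sigma^2)$ variables. There is $c>0$ such that, for every $K\ge1$ and every $K$-stage procedure,
\[
\sup_{f\in\F_\alpha}\Pb_f\big(\|\hat\mu-\mu\|\ge cn^{-(\alpha-1)\beta_K}\big)\ge\frac14,\qquad
\sup_{f\in\F_\alpha}\Pb_f\big(|\hat M-M|\ge cn^{-\alpha\beta_K}\big)\ge\frac14.
\]
The suprema may be restricted to infinitely differentiable, strongly concave functions whose maximum is in the interior of $D$.
\end{theorem}

Evaluating \eqref{beta} gives the next two corollaries.

\begin{corollary}\label{cor:two}
Two stages attain the sequential rate, for $\mu$ or for $M$, if and only if $\alpha\ge1+\sqrt{1+d/2}$. For $2\le\alpha\le1+\sqrt{1+d/2}$, the two-stage minimax rates for $\mu$ and $M$ are
\[
n^{-\alpha(\alpha-1)(d+2)/(2\alpha+d)^2}\qquad\text{and}\qquad n^{-\alpha^2(d+2)/(2\alpha+d)^2}.
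\]
\end{corollary}

Thus the threshold of \citet{BGZ12} cannot be lowered, but their rates are suboptimal everywhere below it. For $\alpha=3$ and $d=10$, their rates $n^{-1/4}$ and $n^{-3/8}$ improve to $n^{-9/32}$ and $n^{-27/64}$.

\begin{corollary}\label{cor:stages}
For $\alpha>2$, either sequential rate is attainable in $K$ stages if and only if $K\ge K^*$, where
\[
K^*=\Big\lceil\frac{\log\{d(\alpha-2)/(2\alpha)\}}{\log\rho}\Big\rceil\ \text{ if }\rho\ne1,\qquad
K^*=\Big\lceil1+\frac d{2\alpha}\Big\rceil\ \text{ if }\rho=1.
\]
For $\alpha=2$, either rate is attainable if and only if $K\ge\log\log n/\log(1+4/d)-O(1)$.
\end{corollary}

As $\alpha\downarrow2$, the number $K^*$ grows like $\log\{1/(\alpha-2)\}/\log(1+4/d)$. By comparison, the iteration of \citet{BGZ12} takes about $\log(1+d/4)/(\alpha-2)$ stages, and \eqref{loginov} stays bounded.

\begin{remark}
At the end of their Section 4, \citet{BGZ12} state that a number of stages depending only on $d$ gives the rate $n^{-1/2}$ for $M$ at all these smoothness levels. By Corollary~\ref{cor:stages}, this cannot hold in the minimax sense. The iteration there uses the rate for $M$ in place of the rate for $\mu$.
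\end{remark}

When the inequality defining $K^*$ is strict, $M$ can be estimated as precisely as if all observations had been taken at $\mu$ and averaged. For $K=2$, the condition below is $\alpha>1+\sqrt{1+d/2}$.

\begin{corollary}\label{cor:eff}
Let the errors be i.i.d.\ with mean zero and variance $\sigma^2$, and let $K$ be fixed with $S_K>1+d/(2\alpha)$. There is a $K$-stage estimator $\bar M$ such that $\sqrt n(\bar M-M)$ converges in distribution to $N(0,\sigma^2)$ for every $f\in\F_\alpha$.
\end{corollary}

\section{Multi-stage procedures for unknown smoothness}\label{sec:adapt}

Suppose now that we only know that $\alpha\in[\alpha_-,\alpha_+]$, where $2<\alpha_-<\alpha_+<\infty$. Take $\ell=\ell_{\alpha_+}$ and put
\[
\varphi_n(\alpha)=(\log n/n)^{(\alpha-1)/(2\alpha)}.
\]
About $\log n$ bandwidths are now plausible. Sharing the budget equally among them costs one logarithmic factor, and comparing them reliably costs another. The following procedure avoids the second factor by discarding most bandwidths after a few observations. It uses $p$, $\alpha_\pm$ and $\sigma$, but not $\alpha$, $L$ or $\lambda$.

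\begin{enumerate}
\item[(1)] \emph{Localization.} Run the procedure of Section~\ref{sec:proc} with smoothness $\alpha_-$, budget $\lfloor n/2\rfloor$ and $K^*$ stages, tuned for a sufficiently large loss exponent $p'\ge p$. Denote its output by $(\tilde\mu,\hat M)$.

\item[(2)] \emph{Scales and tests.} Put $m=\lfloor c_0n/\log n\rfloor$ for a small constant $c_0$. Put $\tau=\Gamma m^{-1/2}$, where $\Gamma=24|G|C_0\sigma$ and $C_0$ is the constant in Lemma~\ref{lem:interp}. Let $h_j=2^{j-1}\tau^{1/\alpha_-}$, and let $J$ be the first index with $h_J\ge\tau^{1/\alpha_+}$. Define
\[
Q=D\cap B(\tilde\mu,h_1),\qquad\|g\|_Q=\sup_{x\in Q}\|\nabla g(x)\|.
\]
A \emph{$(t,m')$-test} of the index $j$ interpolates fresh $(t,m')$-estimates on $G(\tilde\mu,h_j)$ and on $G(\tilde\mu,h_{j+1})$ by polynomials $\hat P_j$ and $\hat P_j^+$. It returns $\hat b_j=h_j\|\hat P_j^+-\hat P_j\|_Q$. Start with the list $1,\dots,J$. The index $J$ is never deleted from it.

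\item[(3)] \emph{Screening.} Put $t_1=\lceil\max\{p,20\}\rceil$ and $t_{s+1}=\lfloor\min\{e^{t_s/4},J^{1/3}\}\rfloor$. Let $\bar s$ be the first $s$ with $t_s=\lfloor J^{1/3}\rfloor$. Put $N_1=J$, and $N_s=\lceil J/t_s^2\rceil$ for $s\ge2$. In round $s=1,\dots,\bar s$, apply a $(t_s,m)$-test to each of the $N_s$ smallest indices on the list, or to all of them if there are fewer. Delete those with $\hat b_j\le2\tau$.

\item[(4)] \emph{Confirmation.} For each $i$, apply a $(\lceil(p+1)\log n\rceil,\lceil m/i^2\rceil)$-test to the $i$th smallest index $j$ on the list. Then delete the indices with $\hat b_j\le2i\tau$. Let $\hat\jmath$ be the smallest index that remains, and let $\hat\mu$ maximize over $Q$ the polynomial $\hat P_{\hat\jmath}$ obtained in this step.
\end{enumerate}

\begin{theorem}\label{th:adapt}
\textup{(i)} Under \textup{(A3)}, this procedure uses at most $n$ observations and $\log^*n+C$ stages. Uniformly in $\alpha\in[\alpha_-,\alpha_+]$ and $f\in\F_\alpha$,
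\[
\big(\E_f\|\hat\mu-\mu\|^p\big)^{1/p}\le C\varphi_n(\alpha),\qquad\big(\E_f|\hat M-M|^p\big)^{1/p}\le Cn^{-1/2}.
\]

\textup{(ii)} Let the errors be independent $N(0,\sigma^2)$ variables. There is $A>0$ such that every sequential procedure satisfies
\begin{equation}\label{adlower}
\sup_{\alpha\in[\alpha_-,\alpha_+]}\ \sup_{f\in\F_\alpha}\Pb_f\big(\|\hat\mu-\mu\|\ge A\varphi_n(\alpha)\big)\ge\frac14.
\end{equation}

\textup{(iii)} For the same errors and every $A>0$, there is $C_A$ such that \eqref{adlower} holds for every procedure with at most $\log^*n-C_A$ stages.
\end{theorem}

Part (ii) can be applied to any subinterval, so the logarithmic factor cannot be reduced uniformly on any interval of smoothness levels. If a slightly larger factor is acceptable, no additional stages are needed.

\begin{theorem}\label{th:adaptK}
Fix $K\ge1$, $p\ge1$ and $2\le\alpha_-<\alpha_+<\infty$, and assume \textup{(A3)}. There is a $K$-stage procedure, not depending on $\alpha$, $L$, $\lambda$ or $\sigma$, such that uniformly in $\alpha\in[\alpha_-,\alpha_+]$ and $f\in\F_\alpha$,
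\[
\big(\E_f\|\hat\mu-\mu\|^p\big)^{1/p}\le Cn^{-(\alpha-1)\beta_K}\log n.
\]
\end{theorem}

\begin{remark}
We do not determine the exact logarithmic factor in Theorem~\ref{th:adaptK}. Nor do we track the dependence of the constants on $d$, which is the main subject of \citet{L26}.
\end{remark}

\section{Proofs}\label{sec:proofs}

The first three lemmas concern a single stage with $0<h\le\min\{r,1\}$. Their constants are bounded uniformly in $2\le\alpha\le\ell+1$.

\begin{lemma}\label{lem:interp}
There is $C_0$, depending only on $G$ and $D$, with the following property. Let $z\in D$, $0<h\le1$ and $x\in D\cap B(z,h)$. Every polynomial $P$ of degree at most $\ell$ satisfies
\[
|P(x)|+h\|\nabla P(x)\|\le C_0\max_{G(z,h)}|P|.
\]
If $f$ satisfies \textup{(A1)} with an exponent $\alpha'\in[\alpha,\ell+1]$, then
\[
|(P-f)(x)|+h\|\nabla(P-f)(x)\|\le C_0\Big(L(2h)^\alpha+\max_{G(z,h)}|P-f|\Big).
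\]
\end{lemma}

\begin{proof}
Let $\Lambda_g$, $g\in G$, be the Lagrange polynomials of $G$. Then
\[
P(x)=\sum_{g\in G}P\big((1-h)z+hg\big)\,\Lambda_g\big(z+(x-z)/h\big).
\]
The argument of $\Lambda_g$ lies in $D+B(0,1)$, which gives the first bound. For the second, apply the first to $P-P_{f,x}$, where $P_{f,x}$ has order $\ell_{\alpha'}\le\ell$. At a point $y\in G(z,h)$ we have $\|y-x\|\le\min\{1,2h\}$, so $|f(y)-P_{f,x}(y)|\le L(2h)^\alpha$.
\end{proof}

\begin{lemma}\label{lem:design}
A stage uses at most $Ct(1+r^dh^{-2\alpha-d})$ observations. For $x\in D$, at most $C$ points $z\in Z$ have $w_z(x)>0$, and each of them satisfies
\[
\|x-z\|\le H(x),\qquad\tfrac23H(x)\le H(z)\le2H(x),\qquad\|\nabla\phi_z(x)\|\le C/H(x).
\]
Here $C$ does not depend on $t$, $L$, $\lambda$ or $\sigma$.
\end{lemma}

\begin{proof}
Since $h\le r$, the function $H$ is $1$-Lipschitz on $\mathbb R^d$. If $w_z(x)>0$, then $\|x-z\|<H(z)/2$, and the first two inequalities follow. These points $z$ are $H(x)/6$-separated and lie in $B(x,H(x))$, so their number is bounded. By maximality of $Z$, some $z$ has $\|x-z\|\le H(z)/4$, and hence $\sum_zw_z(x)\ge1/2$. Together with $\|\nabla w_z\|\le C/H(z)$, this bounds $\nabla\phi_z$.

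If $z\ne z'$ and $H(z)\le H(z')$, then $H(z)<4\|z-z'\|$ and $H(z')<5\|z-z'\|$. The balls $B(z,H(z)/9)$ are therefore disjoint, and $H\le\frac{10}9H(z)$ on each of them. Consequently,
\[
\sum_z\lceil H(z)^{-2\alpha}\rceil\le C\int_{D+B(0,1)}H^{-2\alpha-d}
\le C+Cr^dh^{-2\alpha-d}\int_{\mathbb R^d}(1+\|u\|)^{-\omega(2\alpha+d)}\,du.
\]
The last integral is finite because $\omega(2\alpha+d)\ge d+1$.
\end{proof}

Define
\[
\zeta_z=H(z)^{-\alpha}\max_{G(z,H(z))}|\hat P_z-f|,\qquad
W=1+\max_{z\in Z}\frac{\zeta_z}{(1+\|z-\mu\|/h)^{\nu}},\qquad
T=1+\frac{\|\tilde\mu-\mu\|}r.
\]

\begin{lemma}\label{lem:stage}
Let $f\in\F_{\alpha'}$ with $\alpha\le\alpha'\le\ell+1$, and put $A_0=1+\alpha/(1-\theta)$. The output $(\hat\mu,\hat M)$ of the stage satisfies
\begin{equation}\label{stage}
\|\hat\mu-\mu\|\le CW^{A_0}T^{\theta(\alpha-1)}h^{\alpha-1},\qquad|\hat M-M|\le CW^{A_0}T^\alpha h^\alpha.
\end{equation}
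If $d/\nu<q<t$, the conditional expectation of $W^q$ given the earlier stages is bounded by a constant $C_q$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:mom}, the conditional $q$th moments of the $\zeta_z$ are uniformly bounded. The set $Z$ is $h/4$-separated and $\nu q>d$, so $\sum_z(1+\|z-\mu\|/h)^{-\nu q}$ is bounded. This proves the last assertion.

Let $\Delta\ge0$, $V=T+\Delta/h$ and $x\in D\cap B(\mu,\Delta)$. Since $h\le r$, we have $H(x)\le hV^\omega$. If $w_z(x)>0$, then
\[
1+\|z-\mu\|/h\le1+\Delta/h+H(x)/h\le2V,
\]
and so $\zeta_z\le2WV^\nu$. Applying Lemmas~\ref{lem:interp} and~\ref{lem:design} to $\hat f-f=\sum_z\phi_z(\hat P_z-f)$ gives
\begin{equation}\label{local}
|(\hat f-f)(x)|+H(x)\|\nabla(\hat f-f)(x)\|\le CWV^\nu H(x)^\alpha.
\end{equation}

Now take $\Delta=\|\hat\mu-\mu\|$. By (A2) and the definition of $\hat\mu$,
\begin{equation}\label{basic}
\lambda\Delta^2\le f(\mu)-f(\hat\mu)\le(\hat f-f)(\hat\mu)-(\hat f-f)(\mu)\le\Delta\sup_{[\mu,\hat\mu]}\|\nabla(\hat f-f)\|.
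\end{equation}
Since $H\le1$ and $\alpha\ge2$, we have $H^{\alpha-1}\le H$. Hence
\[
\Delta\le CWV^\nu\min\{hV^\omega,\ (hV^\omega)^{\alpha-1}\}.
\]
The first term of the minimum gives $V\le T+CWV^\theta$, and thus $V\le CTW^{1/(1-\theta)}$. Substituting this in the second term proves the first bound in \eqref{stage}, because $\nu+\omega(\alpha-1)\le\theta(\alpha-1)$. Finally,
\[
(\hat f-f)(\mu)\le\hat M-M\le(\hat f-f)(\hat\mu),
\]
and \eqref{local} gives the second bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
By \eqref{sat}, we may assume that $K\le K^*$. Put $a_k=a(K-k+1)$. For large $n$ we have $h_k\le\min\{r_k,1\}$. By \eqref{rec} and Lemma~\ref{lem:design}, the number of observations is at most
\[
Ct\sum_{k=1}^K(1+na_k^{-2\alpha})\le Ct(K+na^{-4}).
\]
Once $t$ is chosen, this is at most $n$ for a sufficiently large constant $a$.

Let $T_k$ be the value of $T$ in stage $k$. Then $T_1\le2$ and $h_k^{\alpha-1}/r_{k+1}\le a_k^{\alpha-1}/a_{k+1}$. The last ratio is at most $2$ if $\alpha=2$, and it is bounded if $\alpha>2$ because $K$ is then bounded. For any given $q\ge1$ and $t$ large enough, Lemma~\ref{lem:stage} therefore yields
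\begin{equation}\label{Trec}
\E T_{k+1}^q\le C\big(1+\E T_k^{q\theta(\alpha-1)}\big).
\end{equation}
If $\alpha>2$, apply \eqref{Trec} successively with $q=p\alpha^{K-k}$, $k=1,\dots,K-1$, to obtain $\E T_K^{p\alpha}\le C$. If $\alpha=2$, take $q=2p$. By Jensen's inequality, $u_k=\E T_k^{2p}$ satisfies $u_{k+1}\le C(1+u_k^\theta)$. Since $\theta<1$, the $u_k$ are bounded uniformly in $k$ and $K$. In both cases, the theorem follows from \eqref{stage} for the last stage, where $h_K=a\delta_K$.
\end{proof}

The same proof applies to any fixed $K>K^*$ if the constants are allowed to depend on $K$.

\begin{proof}[Proof of Corollary~\ref{cor:eff}]
Run the $K$-stage procedure with budget $n'=\lfloor n/\log n\rfloor$. In its last stage, take $n-n'$ further observations at $\tilde\mu=\hat\mu_{K-1}$, with average $\bar Y$. Put $\bar M=\bar Y+\hat f(\hat\mu)-\hat f(\tilde\mu)$, where $\hat f$ is the fit from the last stage. With $g=\hat f-f$,
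\[
g(\mu)-g(\tilde\mu)\le(\bar M-M)-(\bar Y-f(\tilde\mu))\le g(\hat\mu)-g(\tilde\mu).
\]
The condition on $S_K$ implies $(\alpha-1)\beta_{K-1}>1/(2\alpha)$. Hence $\|\tilde\mu-\mu\|$ and $\|\hat\mu-\mu\|$ are $O_p(n^{-1/(2\alpha)-\eta})$ for some $\eta>0$, whereas $h_K=a(n')^{-1/(2\alpha)}$. By \eqref{local}, $\|\nabla g\|=O_p(h_K^{\alpha-1})$ uniformly on $D\cap B(\mu,h_K)$. Both outer terms in the display are thus $o_p(n^{-1/2})$, and the central limit theorem applies to $\bar Y-f(\tilde\mu)$.
\end{proof}

We next construct the functions used in the lower bounds. Translate $D$ so that $B(0,2R_0)\subset D$ for some $R_0>0$. Fix $\lambda'>\lambda$, with $\lambda'<L$ if $\alpha=2$. Let $\psi$ be a smooth function that equals one on $B(0,1)$ and vanishes outside $B(0,2)$. Take $\mu_0\in B(0,R_0)$, vectors $v_k\in B(0,1)$, a number $\chi\in\{0,1\}$, and widths satisfying $0<h_1<\min\{R_0,1\}$ and $0<h_{k+1}\le h_k/4$. Define $f_0(x)=-\lambda'\|x-\mu_0\|^2$ and
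\begin{equation}\label{bumps}
\begin{split}
f_k(x)&=f_{k-1}(x)+\kappa h_k^\alpha\,\psi(y)\big(\chi+2\lambda'\langle v_k,y\rangle\big),\qquad y=(x-\mu_{k-1})/h_k,\\
\mu_k&=\mu_{k-1}+\kappa h_k^{\alpha-1}v_k.
\end{split}
\end{equation}

\begin{lemma}\label{lem:bumps}
There is $\kappa\in(0,1/2]$ such that the following holds for all $k$ if $\alpha=2$, and for $k\le K^*$ if $\alpha>2$. The function $f_k$ is strongly concave and belongs to $\F_\alpha$. It attains its maximum $M_k$ at the interior point $\mu_k$, and $M_k\ge M_{k-1}+\chi\kappa h_k^\alpha$. For $k=1$, the same $\kappa$ works for all $\alpha$ in a compact subset of $(2,\infty)$.
\end{lemma}

\begin{proof}
We have $B(\mu_k,2h_{k+1})\subset B(\mu_{k-1},h_k)$ and $\|\mu_k-\mu_0\|\le h_1$. On $B(\mu_{k-1},h_k)$, the $k$th perturbation is affine. By induction and completing the square, $f_k(x)=M_k-\lambda'\|x-\mu_k\|^2$ on this ball, for some $M_k\ge M_{k-1}+\chi\kappa h_k^\alpha$.

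The Hessian of the $k$th perturbation has norm at most $C\kappa h_k^{\alpha-2}$ and vanishes outside the shell $h_k<\|x-\mu_{k-1}\|<2h_k$. These shells are disjoint, so $\nabla^2f_k$ differs from $-2\lambda'I$ by at most $C\kappa$ in operator norm. For small $\kappa$, this gives strong concavity and (A2), and it gives (A1) when $\alpha=2$.

For $\alpha>2$, the Taylor remainder of $f_0$ vanishes. The remainder of a smooth compactly supported function at distance $u$ is at most $C\min\{u^{\ell_\alpha},u^{\ell_\alpha+1}\}\le Cu^\alpha$. By scaling, each perturbation satisfies (A1) with constant $C\kappa$, uniformly for bounded $\alpha$. It remains to take $CK^*\kappa\le L$, or $C\kappa\le L$ when $k=1$.
\end{proof}

For a given procedure, let $\TV_k(f,f')$ be the total variation distance between the laws, under $f$ and $f'$, of the auxiliary variable together with the first $k$ stages.

\begin{proof}[Proof of Theorem~\ref{th:lower}]
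Take $\chi=1$. It suffices to find two consecutive functions in \eqref{bumps} with $\TV_K\le1/2$, where the last perturbation has a unit vector $v$ and width $h\ge c\delta_K$. Indeed, their locations then differ by $\kappa h^{\alpha-1}$ and their maxima by at least $\kappa h^\alpha$. Under one of the two functions, an estimator must err by at least half of this difference with probability at least $(1-\TV_K)/2$.

First take a single perturbation with $h_1=cn^{-1/(2\alpha)}$. Then $n\sup|f_1-f_0|^2\le Cc^{2\alpha}$, and Lemma~\ref{lem:change} gives $\TV_K(f_0,f_1)\le1/2$ for small $c$. This proves the theorem if $\beta_K=1/(2\alpha)$. It also does so if $\alpha=2$ and $\rho^{K-1}\log n\le(d+4)\log8$, since then $\delta_K\le Cn^{-1/4}$.

In the remaining cases, for $1\le k\le K$ and large $n$,
\[
n\delta_k^{2\alpha+d}=\delta_{k-1}^{(\alpha-1)d},\qquad\delta_k/\delta_{k-1}=n^{-\rho^{k-1}/(2\alpha+d)}\le1/8.
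\]
Put $h_0=c_0=1$ and $h_k=c_k\delta_k$. Here $c_k=c^{\alpha^k}$ if $\alpha>2$, and $c_k=c/(K-k+1)$ if $\alpha=2$, for a small $c$ to be chosen. Then $h_{k+1}\le h_k/4$. Define $\eta_k$ by
\[
\eta_k^3=nh_k^{2\alpha+d}h_{k-1}^{-(\alpha-1)d}=c_k^{2\alpha+d}c_{k-1}^{-(\alpha-1)d}.
\]
If $\alpha>2$, then $\eta_k^3\le c$ and $K<K^*$. If $\alpha=2$, then $\eta_k^3\le2^dc_k^4$. In both cases,
\begin{equation}\label{etasum}
\sum_{k=1}^K\eta_k\le Cc^{1/3}.
\end{equation}
Here and in the rest of the proof, $C$ does not depend on $c$.

Let $N_k$ be the number of design points of the first $k$ stages that lie in $B(\mu_{k-1},2h_k)$. Put
\[
E_k=\{N_k>\eta_k^2h_k^{-2\alpha}\},\qquad\pi_k=\Pb_{f_{k-1}}(E_k).
\]
The difference $f_k-f_{k-1}$ is supported in that ball and bounded by $Ch_k^\alpha$. Lemma~\ref{lem:change} with $u=C\eta_k^2$ therefore gives, for every $v_k$,
\begin{equation}\label{tvk}
\TV_k(f_{k-1},f_k)\le\pi_k+C\eta_k.
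\end{equation}

We now choose $\mu_0,v_1,\dots,v_{K-1}$ in turn. The law of the first design does not depend on $f$. If $\mu_0$ is uniform on $B(0,R_0)$, the mean of $N_1$ is at most $Cnh_1^d$. By Markov's inequality, some $\mu_0$ has $\pi_1\le C\eta_1$.

Suppose that $f_{k-1}$ has been chosen. For each $v_k$, the event $E_{k+1}$ is determined by the auxiliary variable and the first $k$ stages. Hence \eqref{tvk} gives
\[
\pi_{k+1}\le\pi_k+C\eta_k+\Pb_{f_{k-1}}(E_{k+1}).
\]
The measure $\Pb_{f_{k-1}}$ does not depend on $v_k$. If $v_k$ is uniform on $B(0,1)$, any fixed point lies in $B(\mu_k,2h_{k+1})$ with probability at most $\{2h_{k+1}/(\kappa h_k^{\alpha-1})\}^d$. By Markov's inequality, the average of the last term over $v_k$ is at most
\[
Cnh_{k+1}^{2\alpha+d}h_k^{-(\alpha-1)d}\eta_{k+1}^{-2}=C\eta_{k+1}.
\]
Thus some $v_k$ has $\pi_{k+1}\le\pi_k+C\eta_k+C\eta_{k+1}$.

Finally, let $v_K$ be any unit vector. By \eqref{etasum} and \eqref{tvk}, $\TV_K(f_{K-1},f_K)\le Cc^{1/3}\le1/2$ for small $c$. Since $c_K$ is bounded below, the proof is complete.
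\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:adapt}\textup{(i)}]
Note that $J\asymp\log n$. Until $t_s$ reaches its upper limit, $t_{s+1}/8\ge\exp(t_s/8)$. Hence $\bar s\le\log^*n+C$, which bounds the number of stages, and $\sum_s1/t_s\le1$. Screening uses at most $Cm\sum_sN_st_s\le CmJ$ observations, and confirmation uses at most $C(m+J)\log n$. For small $c_0$, the total for these two steps is at most $n/2$.

The bound for $\hat M$ follows from the last assertion of Theorem~\ref{th:upper}. Since $\alpha_->2$, the same theorem gives, for large $p'$,
\[
\Pb(\mu\notin Q)\le Cn^{-p'(\alpha_--2)/(2\alpha_-)}\le Cn^{-p}.
\]
As $\|\hat\mu-\mu\|\le1$, events of probability $O(n^{-p})$ may be discarded. From now on, we condition on step (1) and assume that $\mu\in Q$.

Let $P_j$ interpolate the true values of $f$ on $G(\tilde\mu,h_j)$, and put $b_j=h_j\|P_{j+1}-P_j\|_Q$. By Lemma~\ref{lem:interp},
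\begin{equation}\label{bias}
\|P_j-f\|_Q\le Ch_j^{\alpha-1},\qquad b_j\le Ch_j^\alpha.
\end{equation}
Apply Lemma~\ref{lem:mom} at the $2|G|$ points of a $(t,m')$-test, and then Lemma~\ref{lem:interp}. By the choice of $\Gamma$, this gives, for $u\ge1$,
\begin{equation}\label{test}
\Pb\Big(\max\{|\hat b_j-b_j|,\ h_j\|\hat P_j-P_j\|_Q\}>u\Gamma/\sqrt{m'}\Big)\le(3u)^{-t}.
\end{equation}
This bound holds conditionally on the past, and the tests of one round are conditionally independent.

Let $j_0$ be the first index with $b_j>\tau$, or $J$ if there is no such index below $J$. Call the indices $j<j_0$ \emph{null}. Put $h_*=\tau^{1/\alpha}\in[h_1,h_J]$. By \eqref{bias}, $h_{j_0}\ge ch_*$, and therefore
\begin{equation}\label{oracle}
\frac\tau{h_{j_0}}+\|P_{j_0}-f\|_Q\le Ch_*^{\alpha-1}+Ch_1^{\alpha-1}+\sum_{j<j_0}\frac{\min\{Ch_j^\alpha,\tau\}}{h_j}\le Ch_*^{\alpha-1}.
\end{equation}

We first show that screening removes the null indices. Let $V_s$ be the number of them left after round $s$, with $V_0\le N_1$. Null indices come first on the list, so all of them are tested in round $s$ if $V_{s-1}\le N_s$. By \eqref{test}, each survives with probability at most $e^{-t_s}$. For $s<\bar s$, the conditional probability that $V_s>N_{s+1}$ is then at most
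\[
\binom J{N_{s+1}}e^{-t_sN_{s+1}}\le\big(e\,t_{s+1}^2e^{-t_s}\big)^{N_{s+1}}\le e^{-N_{s+1}}\le e^{-J^{1/3}}.
\]
In the last round, the conditional probability that some null index survives is at most $Je^{-t_{\bar s}}$. Thus $V=V_{\bar s}$ satisfies
\begin{equation}\label{nulls}
\E V^p\le J^p(\bar s+eJ)e^{-J^{1/3}}\le C.
\end{equation}

Next, put $B_j=b_j$ if $j$ is deleted during screening, and $B_j=0$ otherwise. If $u=b_j/(3\tau)>1$, deletion requires $|\hat b_j-b_j|>u\tau$ in some round. By \eqref{test}, this has probability at most $\sum_s(3u)^{-t_s}\le u^{-p}$. Whatever the value of $b_j$, we obtain
\begin{equation}\label{missed}
\E B_j^p\le(3\tau)^p.
\end{equation}

In the confirmation step, both errors in \eqref{test} are at most $i\tau$ for the index of rank $i$, simultaneously for all $i$, except on an event of probability $Jn^{-p-1}$. Outside this event, all remaining null indices are deleted, so $\hat\jmath\ge j_0$. Moreover, an index of rank $i$ that is deleted in this step has $b_j\le3i\tau$. The rank of an index $j\ge j_0$ is at most $V+1+j-j_0$. Telescoping from $j_0$ to $\hat\jmath$ gives
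\[
\|\hat P_{\hat\jmath}-f\|_Q\le\|P_{j_0}-f\|_Q+\sum_{j=j_0}^J\frac{B_j+3\tau(V+1+j-j_0)}{2^{j-j_0}h_{j_0}}.
\]
By \eqref{oracle}, \eqref{nulls}, \eqref{missed} and Minkowski's inequality, the right side has $L_p$-norm at most $Ch_*^{\alpha-1}\le C\varphi_n(\alpha)$. Since $Q$ is convex and contains $\mu$, the argument in \eqref{basic} gives $\lambda\|\hat\mu-\mu\|\le\|\hat P_{\hat\jmath}-f\|_Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:adapt}\textup{(ii)} and \textup{(iii)}]
For $B>0$, put $\tau=B\sqrt{\log n/n}$. Let $\mathcal J$ be the set of integers $j$ for which $4^{-j\alpha_j}=\tau$ has a solution $\alpha_j\in[\alpha_-,\alpha_+]$. For $n\ge n_0(B)$, we have $|\mathcal J|\ge c\log n$, with $c$ independent of $B$.

Let $f^{(j)}$ be the function $f_1$ in \eqref{bumps} with $\alpha=\alpha_j$, $h_1=4^{-j}$, $\mu_0=0$, $\chi=0$ and a fixed unit vector $v$. Both $f_0$ and $f^{(j)}$ belong to $\F_{\alpha_j}$. The maximum of $f^{(j)}$ is at $\mu^{(j)}=\kappa\tau4^jv$, and
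\begin{equation}\label{sep}
\|\mu^{(j)}\|\ge\kappa\min\{B,\sqrt B\}\,\varphi_n(\alpha_j).
\end{equation}
Because $\chi=0$, for every $x$,
\[
\sum_j(f^{(j)}-f_0)^2(x)\le C\tau^2\sum_{j:\,4^j\|x\|\le2}(4^j\|x\|)^2\le C\tau^2.
\]
Let $I_k^{(j)}$ be the quantity in Lemma~\ref{lem:change} for the pair $f_0,f^{(j)}$. For every realization of the design, it follows that
\begin{equation}\label{avg}
\frac1{|\mathcal J|}\sum_jI_k^{(j)}\le C_1B^2.
\end{equation}

For (ii), choose $j$ with $\E_{f_0}I_K^{(j)}\le C_1B^2$. Lemma~\ref{lem:change} with $u=B$ gives
\[
\TV_K(f_0,f^{(j)})\le C_1B+(e^B-1)^{1/2}\le1/2
\]
for small $B$. By \eqref{sep} and the two-point argument used for Theorem~\ref{th:lower}, \eqref{adlower} holds with $A=\kappa B/2$.

For (iii), choose $B\ge1$ with $\kappa\sqrt B\ge2A$. Write $\Pb_j$ for the law under $f^{(j)}$. Take $u_1\ge1$ and $u_{k+1}=e^{2u_k}$, and put
\[
\pi_k=\frac1{|\mathcal J|}\sum_j\Pb_j(I_k^{(j)}>u_k).
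\]
The law of the first design does not depend on $f$, so \eqref{avg} gives $\pi_1\le C_1B^2/u_1$. The variable $I_{k+1}^{(j)}$ is determined by the auxiliary variable and the first $k$ stages. By Lemma~\ref{lem:change}, Jensen's inequality and \eqref{avg},
\[
\pi_{k+1}\le\pi_k+\Big(\frac{e^{u_k}}{|\mathcal J|}\sum_j\Pb_{f_0}(I_{k+1}^{(j)}>u_{k+1})\Big)^{1/2}\le\pi_k+C_1^{1/2}Be^{-u_k/2}.
\]
For a sufficiently large $u_1$, depending on $A$, we obtain $\pi_k\le1/4$ for all $k$.

The balls $U_j=B(\mu^{(j)},\|\mu^{(j)}\|/2)$ are disjoint. Another application of Lemma~\ref{lem:change} therefore gives
\[
\frac1{|\mathcal J|}\sum_j\Pb_j(\hat\mu\in U_j)\le\frac14+\Big(\frac{e^{u_K}}{|\mathcal J|}\Big)^{1/2}.
\]
Since $4u_{k+1}\le\exp(4u_k)$, we have $4u_K\le\log\log n$ whenever $K\le\log^*n-C_A$, for a suitable $C_A$. The right side is then at most $1/2$ for large $n$. Hence $\Pb_j(\hat\mu\notin U_j)\ge1/2$ for some $j$, and \eqref{sep} implies \eqref{adlower}. Enlarging $C_A$ makes the assertion vacuous for the remaining values of $n$.
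\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:adaptK}]
We aggregate over a grid of smoothness levels by Lepski's rule; a related reduction is used in active learning by \citet{LCK17}. The exponent $\gamma(\alpha)=(\alpha-1)\beta_K$ is increasing and Lipschitz on $[\alpha_-,\alpha_+]$, and $2\gamma(\alpha)\le1-1/\alpha_+$.

For each $\alpha_i=\alpha_-+i/\log n\le\alpha_+$, $i\ge0$, run the $K$ stages of Section~\ref{sec:proc} with smoothness $\alpha_i$. Use $\ell=\ell_{\alpha_+}$ and $t=\lceil(p+1)\log n\rceil$, and replace $n$ by $n'=\lfloor n/\log^2n\rfloor$ in $\delta_k$ and $\varepsilon_k$. The runs are made side by side. By Lemma~\ref{lem:design}, together they use at most $n$ observations if $a$ is a large constant.

By Lemma~\ref{lem:mom}, with probability at least $1-n^{-p}$, every $\zeta_z$ in every run is at most $6\sigma$. On this event, $K$ applications of \eqref{stage} show that the outputs satisfy
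\[
\|\hat\mu^{(i)}-\mu\|\le C(n')^{-\gamma(\alpha_i)}\le\epsilon_i:=n^{-\gamma(\alpha_i)}\log n
\]
for all $\alpha_i\le\alpha$ and large $n$. Let $\hat\mu$ be the output with the largest index $i$ such that $\|\hat\mu^{(i)}-\hat\mu^{(i')}\|\le2\epsilon_{i'}$ for all $i'\le i$. The largest index $i^*$ with $\alpha_{i^*}\le\alpha$ has this property. Hence $\|\hat\mu-\mu\|\le3\epsilon_{i^*}\le Cn^{-\gamma(\alpha)}\log n$. Outside the event, the error is at most one.
\end{proof}

\section*{Appendix}

Both lemmas are standard, and we include their short proofs.

\begin{lemma}\label{lem:mom}
Under \textup{(A3)}, conditionally on the past, the $(t,m)$-estimate differs from $f(x)$ by more than $u\sigma/\sqrt m$ with probability at most $(2/u)^t$, for every $u>0$.
\end{lemma}

\begin{proof}
We may assume that $u\ge1$. Such a deviation requires at least $t/2$ of the averages to deviate by the same amount. They do so independently, each with probability at most $u^{-2}$. A union bound over subsets gives $2^tu^{-t}$.
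\end{proof}

\begin{lemma}\label{lem:change}
Let the errors be independent $N(0,\sigma^2)$ variables. For two functions $f,f'$, put $I_k=\sigma^{-2}\sum_i(f-f')^2(x_i)$, where the sum runs over the first $k$ stages. Let $u>0$, and let $E$ be an event determined by the auxiliary variable and these stages. Then
\[
\Pb_{f'}(E)\le\Pb_{f'}(I_k>u)+\{e^u\Pb_f(E)\}^{1/2},\qquad
\TV_k(f,f')\le\Pb_f(I_k>u)+(e^u-1)^{1/2}.
\]
\end{lemma}

\begin{proof}
The value of $I_j$ is known before the responses of stage $j$ are observed. We may therefore stop the procedure after stage $k$, or just before the first stage $j$ with $I_j>u$, whichever comes first. This does not change the probability of $E_u=E\cap\{I_k\le u\}$.

Let $\Lambda$ be the likelihood ratio of $f'$ against $f$ for the stopped procedure, and let $I\le u$ be its final value of the sum. Then $\Lambda^2e^{-I}$ is the likelihood ratio of $2f'-f$ against $f$, so $\E_f\Lambda^2\le e^u$. By the Cauchy--Schwarz inequality,
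\[
\Pb_{f'}(E_u)\le\{e^u\Pb_f(E)\}^{1/2},\qquad
\Pb_f(E_u)-\Pb_{f'}(E_u)\le\E_f|\Lambda-1|\le(e^u-1)^{1/2}.
\]
Both assertions follow.
\end{proof}

\end{document}
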